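\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{expl}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\IndCoh}{\mathsf{IndCoh}}
\DeclareMathOperator{\QCoh}{\mathsf{QCoh}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\LS}{\mathsf{LS}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Ob}{\mathsf{Ob}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\Corr}{\mathsf{Corr}}
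\DeclareMathOperator{\Int}{\mathsf{int}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\DGCat}{\mathsf{DGCat}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Eis}{\mathsf{Eis}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\ori}{\mathsf{or}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
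\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Betti spectral category via factorization homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a reductive group $G$, we construct an $\En_2$-category whose factorization homology over every closed surface $M$ is the whole spectral category $\IndCoh_{\cN}(\LS_G(M))$ of the Betti Langlands program. This answers a question of Ho and Li, who obtained the tempered Eisenstein categories in this way.

More generally, for a parabolic subgroup $P$ and a closed $P$-stable cone $\Lambda$ in the nilpotent cone, we construct an $\En_2$-category $\He_{G,P,\Lambda}$ such that
\[
\int_M \He_{G,P,\Lambda}\simeq \IndCoh_\Lambda\bigl(\LS_G(M)^\wedge_{\LS_P(M)}\bigr).
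\]
The surface may be non-orientable and may have punctures with Borel reductions. The categories of Ben-Zvi--Francis--Nadler and of Ho--Li are the cases $(P,\Lambda)=(G,0)$ and $(P,\mathfrak n_P)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$, and let $M$ be a closed surface. The spectral side of the Betti Langlands program \cite{BN1} is the category $\IndCoh_\cN(\LS_G(M))$ of ind-coherent sheaves with nilpotent singular support on the derived stack of $G$-local systems.

Two approximations to it are known to come from a disk. Ben-Zvi, Francis and Nadler \cite{BFN} proved that $\int_M\Rep(G)\simeq\QCoh(\LS_G(M))$. For each parabolic $P$, Ho and Li \cite[Theorem 1.3.4]{HL} defined an $\En_2$-Hecke category $\He_{G,P}$ and proved that
\[
\int_M\He_{G,P}\simeq\Eis_{G,P}(M)=\IndCoh_0\bigl(\LS_G(M)^\wedge_{\LS_P(M)}\bigr).
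\]
The subscript $0$ is a temperedness condition: the pullback to $\LS_P(M)$ must have zero singular support. They present this as a first step, and leave open whether the whole spectral category can be built from categories over a disk \cite[\S1.1]{HL}.

\subsection{The goal of this paper}
We replace temperedness in their theorem by an arbitrary nilpotent singular support condition. For $P=G$, this answers their question affirmatively.

\subsection{The main results}

\subsubsection{The spectral category}
Our $\En_2$-categories are functorial for all embeddings of disks, so they can be integrated over unoriented surfaces.

\begin{thm}\label{thm:intro}
There is an $\En_2$-category $\He_G$ with equivalences
\[
\int_M\He_G\simeq\IndCoh_\cN(\LS_G(M)),
\]
natural in the closed connected surface $M$.
\end{thm}

\subsubsection{A generalization}\label{sss:general}
Let $M$ carry a finite, possibly empty, set $\Sigma$ of marks, and put $M^\circ=M\setminus\Sigma$. Let $\cZ=\cZ(M)$ be the stack of $G$-local systems on $M^\circ$ with a flat Borel reduction near each mark. Let $\cZ_P$ classify in addition a flat $P$-reduction on $M^\circ$. A singular codirection of $\cZ$ at $\sigma$ is a flat section $\xi$ of $\g^*_\sigma\otimes\ori$ that annihilates the Borel subalgebras at the marks. Here $\ori$ is the orientation system.

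We fix an embedding $G\subset GL_n$ and identify $\g^*$ with $\g$ by the trace form. Let $\Lambda\subset\g^*$ be a closed $P$-stable cone. Each $P$-reduction $\phi$ of $\sigma_x$ gives a cone $\Lambda_\phi\subset\g^*_{\sigma,x}$.

For $x\in M^\circ$, let $\cF_x\to\cZ$ be the bundle of $P$-reductions at $x$. It contains $\cZ_P$ as a closed substack. An object of $\IndCoh(\cZ^\wedge_{\cZ_P})$ pulls back to an object of $\IndCoh(\cF_x)$ supported on $\cZ_P$. We say that it belongs to $\IndCoh_\Lambda(\cZ^\wedge_{\cZ_P})$ if this pullback has singular support in $\{\xi_x\in\Lambda_\phi\}$. Pulling back to $\cF_x\times_\cZ\cF_{x'}$ shows that the choice of $x$ is immaterial.

\begin{thm}[Theorem \ref{thm:main} and Theorem \ref{thm:exist}]\label{thm:introgen}
Let $\Lambda$ be a closed $P$-stable cone in the nilpotent cone $\cN$. There is an $\En_2$-category $\He_{G,P,\Lambda}$, together with a module to be placed at the marks, such that
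\[
\int_M\He_{G,P,\Lambda}\simeq\IndCoh_\Lambda\bigl(\cZ^\wedge_{\cZ_P}\bigr),
\]
naturally in the closed connected marked surface $M$.
\end{thm}

\begin{expl}\label{expl:cases}
For $P=G$, the right side is $\IndCoh_\Lambda(\cZ)$. Taking $\Lambda=\cN$ gives Theorem \ref{thm:intro}, and with marks it gives the tamely ramified spectral categories of \cite{BN2}.

Without marks, $\Lambda=\mathfrak n_P$ gives $\Eis_{G,P}(M)$, while $\Lambda=\cN\cap\fp$ gives the non-tempered enhanced Eisenstein category of \cite[\S6.5]{Ga}; see \S\ref{sss:cases}. In the first case our $\En_2$-category is constructed differently from $\He_{G,P}$.
\end{expl}

\subsubsection{Hecke data}
The proof has two independent parts. The first starts from a \emph{Hecke datum}. Roughly, this is a gerbe $T$ over $\Lambda/P$, with $\Lambda$ placed in cohomological degree $2$, together with a $1$-form $\theta$ whose moment map is the inclusion of $\Lambda$. The Hecke category consists of quasi-coherent sheaves on the loop space of $T$ relative to $BG$, twisted by the integral of $\theta$ along the loop. Stokes' formula makes the twist compatible with pairs of pants, and the gerbe disappears on integration over a surface.

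The second part constructs Hecke data. We produce a gerbe over the space of matrices on which every matrix $\xi$ has a canonical factorization $\xi=ba$. Passing repeatedly from $ba$ to $ab$ takes a nilpotent matrix to zero, and $\theta$ is the sum of the forms $\operatorname{tr}(b\,da)$ along the way.

\subsection{Relation to other work}
The closest results are those of \cite{HL}, which extend \cite{BFN} and \cite{Be1}. We borrow from them the description of the $\En_2$-structure by correspondences and the use of \v Cech descent. Twisted and quantized versions of the quasi-coherent theory appear in \cite{Pa} and \cite{FGK}.

Ben-Zvi and Nadler \cite{BN2} glue the spectral category along circles, from pieces that include pairs of pants. Arinkin--Gaitsgory \cite{AG2} and Beraldo \cite{Be3} recover its de Rham version from global Eisenstein categories. Neither kind of gluing is used here.

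Our microlocal viewpoint comes from \cite{AG1,AG2}, and the Weyl algebra in Proposition \ref{prop:kash} is suggested by \cite{Be2}. The chain of factorizations is a variant of the quiver of Kraft and Procesi \cite{KP}, and the passage from $ba$ to $ab$ imitates the Aluthge transform \cite{Al}.

\subsection{Questions and future work}
For $P=G$, a Hecke datum exists if and only if $\Lambda\subset\cN$ (Proposition \ref{prop:sharp}). So the theorem covers the exact range of the construction. We do not know whether some unrelated $\En_2$-category integrates to all of $\IndCoh(\LS_G(M))$. Nor do we treat the higher-dimensional manifolds and general targets of \cite{HL}, whose mapping stacks need not be quasi-smooth.

\section{Preliminaries}

\subsection{Category theory}
We write $\DGCat$ for presentable stable $k$-linear categories and continuous functors. A commutative algebra $A$ in a symmetric monoidal DG category $\mathcal S$ is \emph{descendable} if the unit lies in the thick tensor ideal generated by $A$. We use the following facts from \cite[\S3]{Ma} and \cite[\S11.2]{BS}.
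\begin{itemize}
\item[(D1)] Descendability is stable under base change and composition. If $A\to A'\to A''$ is descendable, so is $A\to A'$.
\item[(D2)] If $A$ is descendable, every $\mathcal S$-module $\cM$ equals $\Tot\Mod_{A^{\otimes(\bullet+1)}}(\cM)$. By Barr--Beck, the same holds if $A$ is dualizable and $A\otimes-$ is conservative on $\cM$. Hence a linear functor between such modules is an equivalence if its base change to $A$ is.
\item[(D3)] Let $A\to A'$ be a map of connective commutative DG algebras, with $A$ cohomologically bounded. If it induces an $h$-cover of finite type $k$-schemes on $H^0$, it is descendable.
\end{itemize}
A map of finite type $k$-schemes is an $h$-cover exactly when every point valued in a valuation ring lifts after extending that ring.

For a commutative DG algebra $R$ and a homogeneous ideal $\fr=(r_1,\dots,r_m)\subset H^{\ev}(R)$, the \emph{Koszul algebra} is $R\otimes_{k[r_1,\dots,r_m]}k$. The second case of (D2) applies to it, for $R$-linear categories on which $\fr$ is locally nilpotent.

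\subsection{Derived algebraic geometry}
Prestacks are functors on \emph{all} commutative DG algebras $R$, connective or not. An ordinary derived stack $Z$ gives the prestack $R\mapsto Z(\tau^{\le0}R)$.

A \emph{quotient prestack} is one of the form $\Spec(A)/H$, where $H$ is an affine algebraic group and $A$ is a commutative algebra in $\Rep(H)$. We call it a \emph{stack} if $A$ is connective and almost of finite type. Quotient prestacks have affine diagonal and are closed under finite limits. Their categories $\QCoh=\Mod_A(\Rep H)$ are rigid. So, as in \cite{BFN}, $\QCoh$ takes fiber products to relative tensor products, and pushforward is continuous, linear and compatible with base change. The atlas $\Spec A$ is descendable, because $\Rep(H)$ has finite cohomological dimension.

The word \emph{locally} will mean: after a descendable extension of $R$. A map of prestacks is a \emph{cover} if every point of the target lifts locally. It is a \emph{gerbe} if both it and its diagonal are covers. These notions are stable under base change and composition.

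\subsection{Sheaves with support conditions}
Let $Z$ be a quasi-smooth stack and $S\to Z$ a quotient prestack. Put
\[
\cI(S/Z)=\QCoh(S)\otimes_{\QCoh(Z)}\IndCoh(Z).
\]
A factorization $S\to Z'\xrightarrow{f}Z$, with $Z'$ also quasi-smooth, gives $\Phi_f=\mathrm{id}\otimes f^!\colon\cI(S/Z)\to\cI(S/Z')$. For an $R$-point of $Z$, put
\[
\Ob_Z(R)=H^1(\TT_Z\otimes H^0R),\qquad
\mathsf A_Z(R)=H^{\ev}(R)\otimes_{H^0R}\Sym\Ob_Z(R),
\]
with $\Ob_Z$ in degree $2$. The differential of $f$ gives $df\colon\mathsf A_{Z'}(R)\to\mathsf A_Z(R)$.

\subsubsection{The affine case}
For affine $Z$, the module $H^1(\TT_Z)$ acts on $\IndCoh(Z)$ by natural transformations of degree $2$. We need three facts from \cite[\S\S4, 5.4, 7]{AG1}, for maps $f\colon Z'\to Z$ of quasi-smooth affine schemes.
\begin{itemize}
\item[(S1)] If $df(v')=\sum a_i\otimes v_i$, then $v'$ acts on $f^!F$ as $\sum a_if^!(v_i)$, and $f_*(v')=\sum f_*(a_i)v_i$. Indeed, all of these are induced by the image of $df(v')$ in $HH^2(\cO_Z,\cO_{Z'})$.
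\item[(S2)] If $f$ is quasi-smooth, then $\QCoh(Z')\otimes_{\QCoh(Z)}\IndCoh(Z)\to\IndCoh(Z')$ is fully faithful. Its image consists of the objects on which the kernel of $H^1(\TT_{Z'})\to H^1(f^*\TT_Z)$ is locally nilpotent.
\item[(S3)] If $Z=X\times_G\{1\}$ with $X$ smooth, then $\IndCoh(Z)$ is a module over $\Mod_{\Sym(\g[-2])}$, with $\g$ acting through $\g\to H^1(\TT_Z)$.
\end{itemize}

An object $F\in\cI(R/Z)$ is an $R$-module in $\IndCoh(Z)$. Thus $\mathsf A_Z(R)$ acts on $\Hom^*(K,F)$ for each coherent $K$. A homogeneous element is \emph{locally nilpotent on $F$} if it is so on all these groups. Equivalently, its telescope on the underlying object of $F$ vanishes.

\begin{lem}\label{lem:qs}
Let $f$ be quasi-smooth. A homogeneous $w\in\mathsf A_{Z'}(R)$ is locally nilpotent on $\Phi_fF$ if and only if $df(w)$ is locally nilpotent on $F$.
\end{lem}
\begin{proof}
By (S2), the underlying object of $F$ is $f_*(\omega_f^{-1}\otimes\Phi_fF)$, and $f_*$ is conservative on the localizing subcategory described there. By (S1), this functor takes the telescope of $w$ to the telescope of $df(w)$.
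\end{proof}

\subsubsection{The general case}
A \emph{support condition} $\fa$ on $S\to Z$ assigns to each $R$-point of $S$ a homogeneous ideal of $\mathsf A_Z(R)$, compatibly with extension of scalars. A \emph{chart} is an $R$-point of $S$ together with a lift to an affine scheme smooth over $Z$. Let $\cI_\fa(S/Z)\subset\cI(S/Z)$ consist of the objects on which $\fa$ is locally nilpotent in every chart. By Lemma \ref{lem:qs}, the condition at an $R$-point does not depend on the lift.

\begin{lem}\label{lem:bc}
For $S'\to S$, we have $\cI_\fa(S'/Z)\simeq\QCoh(S')\otimes_{\QCoh(S)}\cI_\fa(S/Z)$.
\end{lem}
\begin{proof}
For a map between charts this is clear, since local nilpotence is a property of the underlying object. Choose a descendable chart $S_0\to S$. For any other chart $S_1$, apply the case just treated to the two projections of $S_0\times_SS_1$. This shows that membership in $\cI_\fa(S/Z)$ can be tested on $S_0$, and that pushforward from $S_0$ preserves the condition. The lemma follows for $S'=S_0$. In general, base change to a descendable chart of $S'\times_SS_0$ and use (D2).
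\end{proof}

In particular, pushforward along $S'\to S$ maps $\cI_{\fa'}$ to $\cI_\fa$ whenever $\fa'$ contains the pullback of $\fa$.

\subsubsection{Covectors}
A \emph{covector} $\nu$ on $S\to Z$ assigns to each $R$-point of $S$ a finitely generated homogeneous ideal $\fr\subset H^{\ev}(R)$ and a linear map $\nu\colon\Ob_Z(R)\to(H^{\ev}(R)/\fr)^2$, compatibly with extension of scalars. The superscript denotes the part of degree $2$. We write $\cL(S/Z,\nu)$ for the category $\cI_\fa(S/Z)$ with $\fa=(\fr,\ v-\nu(v))$.

The following analogue of Kashiwara's lemma says that this category does not depend on the ambient stack.

\begin{prop}\label{prop:kash}
For any $S\to Z'\xrightarrow{f}Z$, the functor $\Phi_f$ restricts to an equivalence
\[
\cL(S/Z,\nu)\xrightarrow{\ \simeq\ }\cL(S/Z',\nu\circ df).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:bc} and (D2), we may assume that $S=\Spec R$, $Z=\Spec A$ and $Z'=\Spec A'$.

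\emph{Step 1: the functor is defined.} Let $F\in\cL(R/Z,\nu)$ and $df(v')=\sum a_i\otimes v_i$. By (S1), the ideal $\fr$ and the element $v'-\sum a_i\nu(v_i)$ are locally nilpotent on $f^!F$, where $a_i$ acts through $Z'$. The object $\Phi_fF=R\otimes_{A'\otimes_AR}f^!F$ is built from $f^!F$ by colimits and shifts, so the same holds on it. On $\Phi_fF$ the actions of $a_i$ through $Z'$ and through $R$ agree, which gives the claim.

\emph{Step 2: reductions.} Passing to the Koszul algebra, we may assume $\fr=0$. Resolution of singularities gives an $h$-cover $Z_1\to Z'$ with $Z_1$ smooth and affine. By (D3), we may assume that our point lifts to $Z_1$. By two out of three, it then suffices to treat smooth $Z'$.

After Zariski localization, $Z=X\times_E\{0\}$ with $X$ smooth and $E$ a vector space. Since $Z'$ is classical, $f$ factors as
\[
Z'\xrightarrow{\ i\ }Z'\times_XZ\simeq Z'\times E[-1]\xrightarrow{\ g\ }Z,
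\]
where $i$ is the zero section and $g$ is quasi-smooth. The covector $\nu\circ dg$ kills the kernel of $dg$. So (S2) and Lemma \ref{lem:qs} give the proposition for $g$.

\emph{Step 3: the zero section.} First let $\dim E=1$, so that $E[-1]=\Spec k[\epsilon]$ with $\epsilon$ in degree $-1$. The category $\IndCoh(E[-1])$ is compactly generated by the skyscraper $\delta$.

Resolve $\delta$ by $k[\epsilon,\eta]$ with $d\eta=\epsilon$, and put $\beta=\partial_\eta$. The inclusion of $k[\epsilon]\langle\eta,\beta\rangle$ into the endomorphisms of this resolution is a quasi-isomorphism of $k[\epsilon]$-algebras, as both have cohomology $k[\beta]$. A suitable generator of $E$ acts on $\delta$ by $\beta$. Hence $k\otimes_{k[\epsilon]}\End(\delta)$ is the Weyl algebra $W=k\langle\eta,\beta\rangle$.

Thus $\cI(R/Z'\times E[-1])$ is the category of right modules over $W_R=R\otimes W$. The subcategory $\cL$ consists of the modules on which $\beta-c$ is locally nilpotent, where $c\in H^2(R)$ is the value of the covector.

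Let $K$ be the cone of left multiplication by $\beta-c$ on $W_R$. Its cohomology is $H^*(R)[\eta]$, on which $\beta-c$ acts from the right as $\pm\partial_\eta$. So $K$ is a compact object of $\cL$, and $\End(K)=R$. It generates $\cL$, since an operator that is invertible and locally nilpotent acts on the zero module. Finally, $\Phi_i(W_R)=R\otimes i^!\delta=R[\beta]$, so $\Phi_i(K)=R$. Hence $\Phi_i\colon\cL\to\Mod_R$ is an equivalence.

For general $E$, use the tensor product over $R$ of the modules $K$ attached to a basis.
\end{proof}

\subsubsection{Functoriality}\label{sss:funct}
Let $\mathsf{Trip}$ be the category of triples $(S,Z,\nu)$ as above. Its morphisms are commutative squares under which the covector of the target pulls back to that of the source. Let $\mathsf{Pair}$ be the category of pairs $(S,\cM)$, with $\cM$ a $\QCoh(S)$-module. Its morphisms are maps $S'\to S$ with an equivalence $\QCoh(S')\otimes_{\QCoh(S)}\cM\simeq\cM'$.

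By Lemma \ref{lem:bc} and Proposition \ref{prop:kash}, $\cL$ defines a functor $\mathsf{Trip}\to\mathsf{Pair}$. It is symmetric monoidal for external products. Indeed, Step 2 above reduces this to the obvious case where $\fr=0$ and the stacks $Z$ are smooth.

A square in $\mathsf{Pair}$ is Cartesian when its square of prestacks is. Pullback functors have continuous right adjoints, compatible with base change and external products. By the universal property of correspondences \cite[Vol.~I, Chapters 7 and 9]{GR}, we obtain a symmetric monoidal functor
\[
\Corr(\mathsf{Pair})\to\DGCat,\qquad (S,\cM)\mapsto\cM.
\]

\subsection{Factorization homology}
As in \cite[\S2.4]{HL}, we use compact surfaces with boundary. They carry finitely many interior marks, and embeddings are required to be bijective on marks. Let $\Disk$ be the symmetric monoidal $\infty$-category of finite unions of disks, each with at most one mark.

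A symmetric monoidal functor $\He\colon\Disk\to\DGCat$ is an $\En_2$-category together with a module, its value on the marked disk. Its factorization homology is $\int_M\He=\colim_{U\in\Disk_{/M}}\He(U)$; see \cite{AF,AFT}. From now on $M$ is closed and connected.

We use the Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lu}: a space is the homotopy colimit of a diagram of open subsets if, for each point, the indices whose subset contains that point form a weakly contractible category.

\begin{lem}\label{lem:weiss}
Let $(U_j)_{j\in\mathcal J}$ be a poset-indexed diagram of nonempty disk unions in $M$, containing $\Sigma$. Suppose that $\{j: I\subset\Int U_j\}$ is weakly contractible for every nonempty finite $I\subset M^\circ$. Then $\mathcal J$ is cofinal in $\Disk_{/M}$, and in its full subcategory of nonempty objects.
\end{lem}
\begin{proof}
Put $U_j^\circ=\Int U_j\setminus\Sigma$. Let $U\in\Disk$ have $m$ unmarked components and $|\Sigma|$ marked ones. By Quillen's Theorem A, we need $\colim_j\mathsf{Emb}(U,U_j)\simeq\mathsf{Emb}(U,M)$. This map is a base change of $\colim_j\mathsf{Conf}_m(U_j^\circ)\to\mathsf{Conf}_m(M^\circ)$.

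For $m>0$, apply Seifert--van Kampen. For $m=0$, the same theorem applied to powers of $M^\circ$ gives
\[
\colim_j *=\colim_j|(U_j^\circ)^{\bullet+1}|=|(M^\circ)^{\bullet+1}|=*.\qedhere
\]
\end{proof}

\section{$\En_2$-Hecke categories and the spectral category}
We define Hecke data in \S\ref{ss:data}, attach an $\En_2$-category to each in \S\ref{ss:hecke}, and integrate it in \S\ref{ss:main}. Hecke data are constructed in \S\ref{ss:exist}, and \S\ref{ss:sharp} shows that nilpotence is needed.

\subsection{Hecke data}\label{ss:data}
For $\sigma\in BG(R)$, let $\mathfrak B(\sigma)$ be the set of pairs $(\phi,\xi)$, where $\phi$ is a $P$-reduction of $\sigma$ over $H^0R$ and $\xi\in\g^*_\sigma\otimes_{H^0R}H^2R$. Let $\Lambda(\sigma)\subset\mathfrak B(\sigma)$ be the subset where $\xi$ satisfies the equations of $\Lambda_\phi$ in $H^{\ev}(R)$.

If $Y\to BG$ is a smooth stack, then $\LL_{Y/BG}$ has amplitude $[0,1]$. For an $R$-point of $Y$ and an $H^0R$-module $Q$, there is a connecting map
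\[
\mu\colon H^0(\LL_{Y/BG}\otimes Q)\to H^1(\LL_{BG}\otimes Q)=\g^*_\sigma\otimes Q.
\]
Its sign is fixed in the proof of Lemma \ref{lem:stokes}. Changing the sign amounts to replacing $\theta$ by $-\theta$ below.

\begin{defn}\label{def:data}
A \emph{Hecke datum} for $(P,\Lambda)$ consists of maps $T\to Y\to BG$, with $T$ a quotient prestack and $Y$ a smooth stack, an action of $\mathbb Z/2$ on $T$ over $Y$, and elements
\[
(\phi(t),\xi(t))\in\Lambda(\sigma),\qquad \theta(t)\in H^0(\LL_{Y/BG}\otimes H^2R),
\]
natural in the point $t\in T(R)$ over $\sigma$. We require that:
\begin{itemize}
\item[(i)] the involution fixes $\phi$ and negates $\xi$ and $\theta$;
\item[(ii)] $\mu(\theta)=\xi$;
\item[(iii)] for every $\sigma$, the map $\pi_0T_\sigma(R)\to\Lambda(\sigma)$ from the fiber of $T$ is locally surjective and locally injective.
\end{itemize}
\end{defn}

\subsection{The $\En_2$-Hecke category}\label{ss:hecke}
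Fix a Hecke datum. For a finite space $N$ over a surface, let $\widetilde N$ be the pullback of the orientation cover. Let $T^N$ be the prestack of equivariant maps $\widetilde N\to T$. It maps to the ordinary mapping stack $Y^N$.

Consider an embedding $U\subset V$, where either both are disk unions, or $V=M$ and $U$ is a nonempty disk union. Then $N=V\setminus\Int U$ has the homotopy type of a graph. Define $\cZ(V)$ as in \S\ref{sss:general}; it is $BG$ for an unmarked disk and the adjoint quotient $B/B$ for a marked one. Put
\[
\cT(U,V)=T^N\times_{BG^N}\cZ(V),\qquad \cY(U,V)=Y^N\times_{BG^N}\cZ(V).
\]
The stack $\cY(U,V)$ is quasi-smooth, because $\cZ(V)$ is and because $\LL_{\cY(U,V)/\cZ(V)}=C_*(N,\LL_{Y/BG})$.

For $U\subset U'\subset V'\subset V$, there are restriction maps $\cT(U,V)\to\cT(U',V')$, and similarly for $\cY$. The decomposition of $N$ gives
\begin{equation}\label{eq:cart}
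\cT(U,V)\simeq\cT(U,V')\times_{\cT(U',V')}\cT(U',V).
\end{equation}

\subsubsection{The covector}
At an $R$-point of $\cT(U,V)$, the classes $\xi$ form a flat section of $\g^*_\sigma\otimes\ori\otimes H^2R$ on $N$. It extends uniquely to $V\setminus\Sigma$, since $N\to V\setminus\Sigma$ is bijective on $\pi_0$ and surjective on $\pi_1$. Let $\fr$ be the ideal generated by its values on the Borel subalgebras at the marks. This ideal is compatible with all restriction maps. Put $Q=(H^{\ev}(R)/\fr)^2$.

Write $\cY=\cY(U,V)$. We have $\Hom(\Ob_\cY(R),Q)=H^{-1}(\LL_\cY\otimes Q)$ and an exact sequence
\begin{equation}\label{eq:les}
H^{-1}(\LL_{\cZ(V)}\otimes Q)\to H^{-1}(\LL_\cY\otimes Q)\to H^{-1}C_*(N,\LL_{Y/BG}\otimes Q)\to H^0(\LL_{\cZ(V)}\otimes Q).
\end{equation}
Since $\LL_{Y/BG}\otimes Q$ has no cohomology in negative degrees, $\theta$ is a map of local systems $\ori\to\LL_{Y/BG}\otimes Q$ on $N$. It induces a map $\theta_*$ from $H_1(N,\ori)$ to the third term of \eqref{eq:les}.

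Suppose that $V$ is a disk union. Then $\cZ(V)$ is smooth, so the first term vanishes. The image of $\theta_*[\partial V]$ in the last term is $\xi|_\fb\in H_1(S^1,\fb^*\otimes Q)$ on marked disks and zero on the others. It vanishes by the choice of $\fr$. So $\theta_*[\partial V]$ lifts uniquely to a covector $\nu(U,V)$ on $\cT(U,V)\to\cY(U,V)$.

Suppose that $V=M$. Poincar\'e duality presents $\Ob_\cZ(R)$ as the quotient of $H_0(M^\circ,\g_\sigma\otimes\ori)$ by the Borel subalgebras at the marks. So $\xi$ is a covector on $\cT(U,M)\to\cZ$. Let $\nu(U,M)$ be its pullback to $\cY(U,M)$.

\begin{lem}\label{lem:stokes}
The covectors $\nu(U,V)$ are compatible with all restriction maps.
\end{lem}
\begin{proof}
It suffices to show that $\nu(U,V)$ is the pullback of $\nu(U,U)$. The latter maps to $\theta_*[\partial U]$ in the third term of \eqref{eq:les}. If $V$ is a disk union, we conclude from the identity $[\partial U]=[\partial V]$ in $H_1(N,\ori)$.

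Let $V=M$. By the case just treated, we may add an unmarked disk $D$ to $U$. Now $[\partial U]=0$, so the pullback of $\nu(U,U)$ comes from a class $\xi'\in H^{-1}(\LL_\cZ\otimes Q)$. This is a flat section on the connected surface $M^\circ$, and it is determined by its restriction to $D$. That restriction is computed by the projection
\[
\LL_\cY\to\LL_{\cY/Y^N}\to C_*(D,\partial D;\LL_{BG}).
\]

The complex $\LL_{\cY(D,D)}$ is the pushout of $C_*(\partial D,\LL_Y)$ and $C_*(D,\LL_{BG})$ along $C_*(\partial D,\LL_{BG})$. Its connecting map to $C_*(\partial D,\LL_{BG})[1]$ can be computed through either cofiber, up to a universal sign. Applied to $\nu(D,D)$, one cofiber gives $\xi'_*[\partial D]$ and the other gives $\mu(\theta)_*[\partial D]$. We choose the sign of $\mu$ so that these agree. Then $\xi'=\xi$ by (ii).
\end{proof}

\subsubsection{The functor $\He$}
As in \cite[\S3.1]{HL}, complements depend functorially on embeddings. Hence $(U\subset V)\mapsto(\cT(U,V)\to\cY(U,V))$ is a symmetric monoidal functor on the twisted arrow category of $\Disk$. Covectors form a set, so Lemma \ref{lem:stokes} lifts this functor to $\mathsf{Trip}$ with no further coherence to check. Put
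\[
\cC(U,V)=\cL\bigl(\cT(U,V)/\cY(U,V),\ \nu(U,V)\bigr).
\]

By \eqref{eq:cart} and the adjunction between twisted arrows and correspondences \cite[\S2]{HHLN}, we get a symmetric monoidal functor $\Disk\to\Corr(\mathsf{Pair})$. Composing with \S\ref{sss:funct} defines
\[
\He\colon\Disk\to\DGCat,\qquad \He(V)=\cC(V,V).
\]
An embedding $U\subset V$ acts by pulling and pushing along $\cT(U,U)\leftarrow\cT(U,V)\to\cT(V,V)$.

The same construction makes $\cC(U,V)$ a functor of the pair $(U,V)$, with $V=M$ allowed. It is covariant in $U$ by pushforward and in $V$ by pullback.

\subsection{The main theorem}\label{ss:main}

\begin{thm}\label{thm:main}
Let $\He$ be attached to a Hecke datum for $(P,\Lambda)$. There is an equivalence
\[
\int_M\He\simeq\IndCoh_\Lambda\bigl(\cZ^\wedge_{\cZ_P}\bigr),
\]
natural in the closed connected marked surface $M$.
\end{thm}

The proof occupies \S\S\ref{sss:rel}--\ref{sss:last}. Colimits over $U$ run over the nonempty objects of $\Disk_{/M}$.

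\subsubsection{Working relatively}\label{sss:rel}
We first show that the natural functor
\begin{equation}\label{eq:rel}
\int_M\He\simeq\colim_U\cC(U,U)\longrightarrow\colim_U\cC(U,M)
\end{equation}
is an equivalence. Let $\cP$ be the poset of nonempty disk unions in $M$ containing $\Sigma$, where $U\le V$ means $U=V$ or $U\subset\Int V$. Those containing a given nonempty finite subset of $M^\circ$ in their interior form a cofiltered poset. By Lemma \ref{lem:weiss}, $\cP$ computes both colimits.

We have $\cC(V,V)=\colim_{U\le V}\cC(U,V)$. By the Bousfield--Kan formula, \eqref{eq:rel} is therefore the realization of the simplicial functor
\[
\bigoplus_{U_0\le\dots\le U_q}\ \colim_{V\ge U_q}\cC(U_0,V)\longrightarrow\bigoplus_{U_0\le\dots\le U_q}\cC(U_0,M).
\]
Fix $U_0\le U_q$ and put $N_V=V\setminus\Int U_0$. Lemma \ref{lem:bc} and Proposition \ref{prop:kash} give
\[
\cC(U_0,V)\simeq\QCoh(T^{N_V})\otimes_{\QCoh(T^{\partial U_0})}\cC(U_0,U_0).
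\]
So it suffices to prove that $\colim_{V\ge U_q}\QCoh(T^{N_V})\simeq\QCoh(T^{N_M})$ in $\DGCat$.

The functor $N\mapsto\QCoh(T^N)$ takes finite colimits of spaces over $B\mathbb Z/2$ to colimits of symmetric monoidal categories. It thus extends to a colimit-preserving functor on all spaces over $B\mathbb Z/2$. The underlying functor to $\DGCat$ preserves sifted colimits, so it is left Kan extended from finite sets over $B\mathbb Z/2$. Hence it is enough that
\[
\colim_{V\ge U_q}(\widetilde N_V)^m\simeq(\widetilde N_M)^m\qquad\text{for all }m\ge0.
\]

Replace $N_V$ by the open set $\Int V\setminus C$, where $C\supset\Sigma$ has one interior point in each disk of $U_0$. For a finite set $I$, consider the poset $\{V\ge U_q: I\subset\Int V\}$. It has an initial object if $I\subset\Int U_q$, and it is cofiltered otherwise. Seifert--van Kampen finishes the proof of \eqref{eq:rel}.

\subsubsection{Decorations}
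Let $S\to\cZ$ be a quotient prestack. A \emph{decoration} of $S$ at a locally oriented point $x\in M^\circ$ is a natural assignment of an element $(\phi,\xi)\in\mathfrak B(\sigma_x)$ to each point of $S$.

Given a nonempty finite family of decorations, let $\fc\subset H^{\ev}(R)$ be the ideal of the following equations: each $\xi$ lies in $\Lambda_\phi$, and parallel transport along any path in $M^\circ$ takes any decoration at its start to any decoration at its end. Here $\xi$ is transported in $\g^*_\sigma\otimes\ori$. The ideal $\fc$ is finitely generated, because $\pi_1(M^\circ)$ is. It vanishes exactly when the decorations are the values of one flat section $(\phi,\xi)$ with $\xi\in\Lambda_\phi$.

For $v\in\g_{\sigma,x}$, let $[v]$ be its class in $\Ob_\cZ(R)$. Let $\fa$ be generated by $\fc$ and by the elements $[v]-\xi(v)$ for all decorations. Put
\[
\cC(S)=\cI_\fa(S/\cZ).
\]
A fiber product over $\cZ$ is given the decorations of all its factors.

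For a finite space $N\to M^\circ$, the prestack $\cT(N)=T^N\times_{BG^N}\cZ$ is decorated at each point of $\widetilde N$. One point in each component already gives the same ideals. If $N=N_U=M\setminus\Int U$, then $\fc=0$ and $\fa$ is the ideal of the covector $\xi$. So Proposition \ref{prop:kash} gives
\begin{equation}\label{eq:CU}
\cC(U,M)\simeq\cC(\cT(N_U)),
\end{equation}
naturally in $U$.

\begin{lem}\label{lem:codesc}
Let $S'\to S$ be a map of decorated prestacks, where the decorations of $S'$ include those of $S$. Suppose that every point of $S$ with $\fc=0$ lifts locally to a point of $S'$ with $\fc=0$. Then pushforward gives equivalences
\[
\colim_J\cC\bigl(S'^{\times_SJ}\bigr)\simeq\bigl|\cC\bigl(S'^{\times_S(\bullet+1)}\bigr)\bigr|\simeq\cC(S),
\]
where $J$ runs over the nonempty finite subsets of $\mathbb N$, ordered by reverse inclusion.
\end{lem}
\begin{proof}
Both diagrams are restricted from the opposite of the category of nonempty finite sets, and both index categories are cofinal in it. Indeed, for a nonempty finite set $K$, the space $|K^{\bullet+1}|$ and the infinite join $\colim_JK^J$ are contractible.

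The functor to $\cC(S)$ is $\QCoh(S)$-linear, and its formation commutes with base change by Lemma \ref{lem:bc}. By (D2), we may assume $S=\Spec R$. The ideal $\fc$ of $S$ is locally nilpotent on all categories involved, so we may pass to its Koszul algebra and assume $\fc=0$.

After a further descendable base change, $S'\to S$ has a section along which the ideal $\fc$ of $S'$ vanishes. This section splits the augmented \v Cech nerve. Pushforward along the extra degeneracies respects the support conditions, so the augmented simplicial category is split as well.
\end{proof}

\subsubsection{A base point}
Choose a locally oriented $x\in M^\circ$. Put
\[
\g^*[2]=\Spec\Sym(\g[-2]),\qquad \cV=\cZ\times_{BG}(\g^*[2]/G),\qquad \cF=\cF_x,\qquad \cB=\cF\times_\cZ\cV.
\]
Then $\cB$ has a tautological decoration at $x$. Since $G/P$ is smooth, every element of $\mathfrak B(\sigma_x)$ comes from a point of $\cB$ over $\sigma$. With all products taken over $\cZ$, consider
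\begin{equation}\label{eq:zigzag}
\colim_U\cC(\cT(N_U))\xleftarrow{\ \alpha\ }\colim_U\bigl|\cC(\cT(N_U)\times\cB^{\bullet+1})\bigr|\xrightarrow{\ \alpha'\ }\bigl|\cC(\cB^{\bullet+1})\bigr|.
\end{equation}
The functor $\alpha$ is an equivalence by Lemma \ref{lem:codesc}.

\subsubsection{Removing the gerbe}
We show that $\alpha'$ is an equivalence in each simplicial degree $q$.

Choose two-sided simple closed curves $c_1,\dots,c_r$ in $M^\circ$, in general position, such that each meets another and their complement is a union of disks with at most one mark each. For example, take the boundaries of a generic minimal cover by small geodesic disks. In a thin neighborhood of $c_i$, choose parallel open annuli $c_{i,t}$, for $t\in\mathbb N$, with disjoint closures.

For nonempty finite sets $J_1,\dots,J_r\subset\mathbb N$, the complement $U_J$ of the annuli $c_{i,t}$ with $t\in J_i$ is a disk union. A given finite set lies in $\Int U_J$ exactly when each $J_i$ avoids finitely many specified indices. Such $J$ form a product of posets of nonempty finite subsets of infinite sets, which is contractible. By Lemma \ref{lem:weiss}, we may compute the colimit over $U$ with the diagram $(U_J)$.

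We take the colimits over $J_r,\dots,J_1$ in turn. At stage $i$, let $\Gamma$ be the union of the chosen closed annuli of index less than $i$. The union of $\Gamma$ with the annuli indexed by $J_i$ is, as a space under $\Gamma$ and over $M^\circ$, the coproduct of $J_i$ copies of a single space $\Gamma'$. This space is obtained from $\Gamma$ by attaching cells of dimension at most $1$.

It suffices to check the hypothesis of Lemma \ref{lem:codesc} for
\[
\cT(\Gamma')\times\cB^{q+1}\to\cT(\Gamma)\times\cB^{q+1}.
\]
A point of the target with $\fc=0$ determines a flat section $(\phi,\xi)$ on $M^\circ$ with $\xi\in\Lambda_\phi$. It also provides a lift of this section to $T$ over $\Gamma$. Locally, the lift extends over each new $0$-cell by the surjectivity in (iii), and over each new $1$-cell by the injectivity in (iii). The extended point has $\fc=0$.

After $r$ steps $\Gamma$ is empty, and we are left with $\cC(\cB^{q+1})$. So $\alpha'$ is an equivalence.

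\subsubsection{The last step}\label{sss:last}
It remains to compute $|\cC(\cB^{\bullet+1})|$. This is the realization of the bisimplicial category $\cC(\cF^{p+1}\times\cV^{q+1})$, where every pair $(\phi_i,\xi_j)$ is a decoration. Its support condition is generated by:
\begin{itemize}
\item[(a)] the equations saying that the $\phi_i$ are values of one flat reduction;
\item[(b)] the equations of $\Lambda_{\phi_0}$, evaluated on the classes $[v]$;
\item[(c)] the elements $[v]-\xi_j(v)$.
\end{itemize}
Indeed, (c) implies that the $\xi_j$ are equal and flat. Since $\cF^{p+1}$ is smooth over $\cZ$, we have $\cI(\cF^{p+1}/\cZ)\simeq\IndCoh(\cF^{p+1})$, compatibly with pushforward. Let $\cD_p$ be the subcategory cut out by (a) and (b).

We claim that $|\cC(\cF^{p+1}\times\cV^{\bullet+1})|\simeq\cD_p$. By (D2), this can be checked on a descendable affine atlas of $\cF^{p+1}$. Removing an unmarked disk around $x$, we may choose an atlas of the form $X\times_G\{1\}$, with $X$ smooth and $\sigma_x$ trivialized. By (S3), the base change $\cD$ of $\cD_p$ is a module over $\QCoh(\g^*[2])$. Our simplicial category becomes
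\[
\QCoh_\Delta\bigl(\g^*[2]\times\g^*[2]^{\bullet+1}\bigr)\otimes_{\QCoh(\g^*[2])}\cD,
\]
where $\Delta$ denotes support on the small diagonal. Its augmentation to $\cD$ is split by doubling the first coordinate. This proves the claim.

Condition (a) means support on $\cZ_P$. The formal completions $(\cF^{\bullet+1})^\wedge_{\cZ_P}$ form the \v Cech nerve of the nil-isomorphism $\cF^\wedge_{\cZ_P}\to\cZ^\wedge_{\cZ_P}$. Descent for nil-isomorphisms \cite[Vol.~II, Chapter 3, \S3.3]{GR} gives
\[
\IndCoh(\cZ^\wedge_{\cZ_P})\simeq\Tot\IndCoh\bigl((\cF^{\bullet+1})^\wedge_{\cZ_P}\bigr).
\]
Modulo (a), condition (b) is the same for all the $\phi_i$. It is therefore preserved by the $!$-pullbacks and by their left adjoints, the pushforwards. Passing to left adjoints,
\[
|\cD_\bullet|\simeq\Tot\cD_\bullet=\IndCoh_\Lambda(\cZ^\wedge_{\cZ_P}).
\]
Together with \eqref{eq:rel}, \eqref{eq:CU} and \eqref{eq:zigzag}, this gives the equivalence of Theorem \ref{thm:main}.

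For $P=G$, the equivalence is induced by pushforward to $\cZ$ and involves no choices. In general, the functors just constructed depend only on $x$. They can be defined in the same way for any nonempty finite family of base points, compatibly with forgetting points, and they are still equivalences: the arguments for $\alpha$ and $\alpha'$ are unchanged, and the last functor is an equivalence by two out of three. Since $|(\widetilde{M^\circ})^{\bullet+1}|$ is contractible, the equivalence is canonically independent of $x$, hence natural in $M$. \qed

\subsubsection{Special cases}\label{sss:cases}
Suppose that $\Sigma=\emptyset$ and $\Lambda+\mathfrak n_P=\Lambda$. Then the equations of $\Lambda$ are polynomials in elements of $\fp$, and $\fp_x$ generates $\Ob_{\cZ_P}$. Pullback along $\cZ_P\to\cF_x$ is continuous and is conservative on objects supported on $\cZ_P$. By (S1), it matches the telescopes of these equations.

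So $\IndCoh_\Lambda(\cZ^\wedge_{\cZ_P})$ consists of the objects whose pullback to $\LS_P(M)$ has singular support in $\Lambda/\mathfrak n_P\subset\fp^*$. For $\Lambda=\mathfrak n_P$ and $\Lambda=\cN\cap\fp$, these are the definitions of the two categories in Example \ref{expl:cases}.

\subsection{The case of a nilpotent cone}\label{ss:exist}

\begin{thm}\label{thm:exist}
If $\Lambda\subset\cN$, there is a Hecke datum for $(P,\Lambda)$.
\end{thm}

We first work without shifts, keeping track of a scaling action of $\Gm$. At the end we convert weights into cohomological degrees.

\subsubsection{Square roots of matrices}
Let $\cM_1=\Mat_n/GL_n^2$ classify maps $\xi\colon L\to L'$ of rank $n$ bundles. Let $\cM_2=\Mat_n^2/GL_n^3$ classify chains $L\xrightarrow{a}L_1\xrightarrow{b}L'$ of rank $n$ bundles. Composition gives $\cM_2\to\cM_1$. The group $\Gm$ scales $b$ and $\xi$.

Put $X=\mathbb A^n\times\Gm$ and $d(t)=\operatorname{diag}(t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_n)$. The map
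\[
f\colon X\to\cM_2,\qquad (t,s)\mapsto(a,b)=(d(t),\ s\,d(t)),
\]
is affine and $\Gm$-equivariant.

\begin{lem}\label{lem:smith}
The maps $X\to\cM_1$ and $X\times_{\cM_2}X\to X\times_{\cM_1}X$ are covers.
\end{lem}
\begin{proof}
For the first map we may base change to $\Mat_n$. Both maps are then maps of quasi-smooth affine schemes. By (D3), it suffices to lift points valued in a valuation ring $\cO$ with algebraically closed fraction field. For the first map, use the Smith normal form and extract square roots.

A point of $X\times_{\cM_1}X$ consists of $(t,s)$, $(\bar t,\bar s)$ and an isomorphism between $s\,d(t)^2$ and $\bar s\,d(\bar t)^2$. By uniqueness of elementary divisors, $d(t)$ and $d(\bar t)$ differ by a diagonal unit. Absorbing units into the isomorphism, we are given $d=\operatorname{diag}(d_i)$ and $h,h'\in GL_n(\cO)$ with $hd^2=d^2h'$. We need $g\in GL_n(\cO)$ with
\[
hd=dg,\qquad gd=dh'.
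\]

Let $d_1,\dots,d_r$ be the nonzero entries of $d$. Then $h_{ij}=0$ for $i>r\ge j$, and $h'_{ij}=0$ for $i\le r<j$. For $i,j\le r$, set
\[
g_{ij}=h_{ij}d_j/d_i=d_ih'_{ij}/d_j.
\]
These elements lie in $\cO$, because $g_{ij}^2=h_{ij}h'_{ij}$. Their determinant is that of the upper left block of $h$, which is a unit. Extending this block by the identity gives the required $g$.
\end{proof}

Let $\mathcal A_0=f_*\cO_X$. In commutative algebras of $\QCoh(\cM_2)$, let $\mathcal A$ be the equalizer of the two inclusions $\mathcal A_0\rightrightarrows\mathcal A_0\otimes\mathcal A_0$. This algebra need not be connective. Put $\cQ=\Spec_{\cM_2}\mathcal A$. The map $f$ factors through $\cQ$, equivariantly for $\Gm$.

\begin{lem}\label{lem:gerbe}
The map $\cQ\to\cM_1$ is a gerbe.
\end{lem}
\begin{proof}
It is a cover because $X\to\cM_1$ is. As an $\mathcal A$-module, $\mathcal A$ is the fiber of a map between two modules restricted from $\mathcal A_0$. So $\mathcal A\to\mathcal A_0$ is descendable, and $X\to\cQ$ is a cover.

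By the definition of an equalizer, $X\times_\cQ X\to X\times_{\cM_2}X$ has a section. With Lemma \ref{lem:smith}, it follows that $X\times_\cQ X\to X\times_{\cM_1}X$ is a cover. This map is the base change of the diagonal of $\cQ\to\cM_1$ along the cover $X\times_{\cM_1}X\to\cQ\times_{\cM_1}\cQ$. Hence the diagonal is a cover.
\end{proof}

\subsubsection{Iterating the factorization}
On $T_0=\Lambda/P$, we have a rank $n$ bundle $L_0$ with an endomorphism $\xi_0$, and hence a map $T_0\to\cM_1$. For $1\le i\le n-1$, define $T_i=T_{i-1}\times_{\cM_1}\cQ$. It carries a factorization $\xi_{i-1}=b_ia_i$ through a bundle $L_i$. We map it to $\cM_1$ by the endomorphism $\xi_i=a_ib_i$ of $L_i$.

Let $T'\to T_{n-1}$ be the derived zero locus of $\xi_{n-1}$.

\begin{lem}\label{lem:Tprime}
The map $T'\to\Lambda/P$ is a gerbe.
\end{lem}
\begin{proof}
The map $T_{n-1}\to T_0$ is a gerbe by Lemma \ref{lem:gerbe}. The diagonal of $\{0\}\to\Mat_n$ is a cover by (D3). Hence the diagonal of $T'\to T_0$ is a cover.

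Put $\Xi_0=\Lambda$ and $\Xi_i=(\Xi_{i-1}\times_{\cM_1}X)_{\mathrm{red}}$, which maps to $T_i$. These are reduced affine schemes, and $\Xi_{n-1}\to\Lambda$ is an $h$-cover. It suffices to show that $\xi_{n-1}$ vanishes at the closed points of $\Xi_{n-1}$, for then $\Xi_{n-1}$ lifts to $T'$.

At a closed point of $X$, the matrices $a$, $b$ and $ba$ have the same rank. So $\ker ba=\ker a$ and $\operatorname{im}ba=\operatorname{im}b$. Suppose that $(ba)^{j+1}=0$ with $j\ge1$. The first equality gives $a(ba)^j=0$. The second then gives $a(ba)^{j-1}b=0$, that is, $(ab)^j=0$. Since $\xi_0^n=0$, we obtain $\xi_i^{\,n-i}=0$ by induction. In particular $\xi_{n-1}=0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:exist}}
We have $T'=\Spec(A)/H$, where $H=P\times GL_n^{n-1}$ and $A=\bigoplus A_m$ is graded by the action of $\Gm$. The entries of the $a_i$ have weight $0$, and those of the $b_i$ and of $\xi_0$ have weight $1$.

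The shearing functor $\bigoplus A_m\mapsto A^{\mathsf{sh}}=\bigoplus A_m[-2m]$ is symmetric monoidal; see \cite[Appendix A]{AG1}. Put $T=\Spec(A^{\mathsf{sh}})/H$, with the involution $(-1)^m$. Let $Y$ be the smooth stack of $G$-bundles together with a chain
\[
L_0\xrightarrow{a_1}L_1\to\dots\xrightarrow{a_{n-1}}L_{n-1}
\]
of rank $n$ bundles, where $L_0$ is associated to the $G$-bundle.

An $R$-point of $T$ gives a point of $Y$, a reduction $\phi$, and matrices $\xi=\xi_0$ and $b_i$ with entries in $H^2R$. We have $(\phi,\xi)\in\Lambda(\sigma)$. Define $\theta$ on tangent vectors by $\theta(\dot a)=\pm\sum_i\operatorname{tr}(b_i\dot a_i)$. An infinitesimal automorphism $(x_0,\dots,x_{n-1})$, with $x_0\in\g$, gives $\dot a_i=x_ia_i-a_ix_{i-1}$. Then
\[
\sum_i\operatorname{tr}(b_i\dot a_i)=\sum_i\bigl(\operatorname{tr}(\xi_ix_i)-\operatorname{tr}(\xi_{i-1}x_{i-1})\bigr)=-\operatorname{tr}(\xi_0x_0).
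\]
So $\theta\in H^0(\LL_{Y/BG}\otimes H^2R)$, and (ii) holds for the appropriate sign. Condition (i) is clear.

We check (iii). Let $\hbar$ have degree $2$. The extension $R\to R[\hbar^{\pm1}]$ splits as a map of modules, so it is descendable. We may thus assume that $R$ is a $k[\hbar^{\pm1}]$-algebra and that $\sigma$ is trivial. Multiplication by powers of $\hbar$ then identifies $T(R)$ with $T'(R)$, and $\Lambda(\sigma)$ with $W(H^0R)$, where $W=G\times^P\Lambda$.

By Lemma \ref{lem:Tprime}, the map $\pi_0T'_\sigma(R)\to\pi_0W(R)$ is locally bijective. It remains to see that $\pi_0W(R)\to W(H^0R)$ is locally bijective. Working Zariski locally, we may assume that $W$ is closed in an affine space $\mathbb A$. A point of $W(H^0R)$ lifts to the derived zero locus $W'$ of a finite set of equations for $W$. Two points of $W(R)$ with the same image give a point of $W\times_{\mathbb A}W$. Both $W\to W'$ and $W\to W\times_{\mathbb A}W$ are descendable by (D3), which proves (iii). \qed

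\medskip
Theorems \ref{thm:main} and \ref{thm:exist} together give Theorem \ref{thm:introgen}, and hence Theorem \ref{thm:intro}.

\subsection{Non-nilpotent cones}\label{ss:sharp}

\begin{prop}\label{prop:sharp}
Let $\Lambda\subset\g^*$ be a closed $G$-stable cone. A Hecke datum for $(G,\Lambda)$ exists if and only if $\Lambda\subset\cN$.
\end{prop}
\begin{proof}
One direction is Theorem \ref{thm:exist}. Suppose that a datum exists and that $\xi_0\in\Lambda$ has semisimple part $\xi_s\ne0$. The connected center of the centralizer of $\xi_s$ fixes $\xi_0$. It has a cocharacter $\lambda$ with $\langle\xi_0,d\lambda\rangle\ne0$.

By (iii), there are a nonzero $k[\hbar^{\pm1}]$-algebra $R$ and a point $t\in T(R)$, over the trivial bundle, with $\xi(t)=\hbar\xi_0$. Let $y$ be its image in $Y$. By (iii) again, $\lambda(s)$ lifts to an automorphism of $t$, and hence of $y$, over a descendable extension $R'$ of $R[s^{\pm1}]$.

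The kernel of $H^0(R)[s^{\pm1}]\to H^0(R')$ is nil, so minimal primes lift along this map. Let $F$ be the residue field at a minimal prime of $H^0R$. Then the image of $\operatorname{Aut}(y_F)\to G_F$ contains the generic point of $\lambda(\Gm)$, and hence all of $\lambda(\Gm)$.

In characteristic $0$, it follows that $d\lambda$ lies in the image of $H^{-1}(\TT_Y\otimes F)\to\g\otimes F$. But $\mu(\theta)=\hbar\xi_0$ annihilates this image, a contradiction.
\end{proof}

\begin{thebibliography}{HHLN}

\bibitem[Al]{Al} A.~Aluthge, \emph{On $p$-hyponormal operators for $0<p<1$}, Integral Equations Operator Theory 13 (1990), 307--315.

\bibitem[AG1]{AG1} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015), 1--199.

\bibitem[AG2]{AG2} D.~Arinkin and D.~Gaitsgory, \emph{The category of singularities as a crystal and global Springer fibers}, J. Amer. Math. Soc. 31 (2018), 135--214.

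\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015), 1045--1084.

\bibitem[AFT]{AFT} D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017), 293--362.

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010), 909--966.

\bibitem[BN1]{BN1} D.~Ben-Zvi and D.~Nadler, \emph{Betti geometric Langlands}, arXiv:1606.08523.

\bibitem[BN2]{BN2} D.~Ben-Zvi and D.~Nadler, \emph{Betti spectral gluing}, arXiv:1602.07379.

\bibitem[Be1]{Be1} D.~Beraldo, \emph{The topological chiral homology of the spherical category}, arXiv:1802.08118.

\bibitem[Be2]{Be2} D.~Beraldo, \emph{The center of the categorified ring of differential operators}, arXiv:1709.07867.

\bibitem[Be3]{Be3} D.~Beraldo, \emph{The spectral gluing theorem revisited}, arXiv:1804.04861.

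\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[FGK]{FGK} J.~Francis, O.~Gwilliam and R.~Kaipa, \emph{Quantization of Betti mapping stacks}, arXiv:2611.16137.

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Outline of the proof of the geometric Langlands conjecture for $GL_2$}, Ast\'erisque 370 (2015), 1--112.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry}, Vols.~I and II, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[HHLN]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma 11 (2023).

\bibitem[HL]{HL} Q.~P.~Ho and P.~Li, \emph{Eisenstein series via factorization homology of Hecke categories}, arXiv:2103.10137.

\bibitem[KP]{KP} H.~Kraft and C.~Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. 53 (1979), 227--247.

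\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma]{Ma} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.

\bibitem[Pa]{Pa} J.~Park, \emph{Spectral action in Betti metaplectic Langlands}, arXiv:2611.19626.

\end{thebibliography}

\end{document}
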